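\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Diophantine approximation of the Calabi invariant by mean actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\op}{\operatorname}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\maketitle

\begin{abstract}
Hutchings proved that if an area-preserving disk map is a rotation near the boundary, and its Calabi invariant is below the boundary rotation number, then the Calabi invariant bounds the infimum of the mean actions of periodic orbits from above. Under the same hypotheses, we show that the Calabi invariant is either the mean action of a periodic orbit, or is approximated from both sides by mean actions of orbits of period $d$ with error $O(1/d^2)$. The exponent is optimal. When some fixed point has action below the Calabi invariant, we obtain the optimal constant, which is Hurwitz's $1/\sqrt5$. The same rate holds for every area-preserving $C^1$ disk map and every number strictly between the infimum and supremum of its mean actions. The proof constructs Mather's $\beta$-function, and periodic orbits realizing it exactly, without a twist condition.
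\end{abstract}

\section{Introduction}

For a monotone twist map of the annulus, Aubry-Mather theory \cite{ald,bangert,mather} provides a convex function whose value at each rational number $p/q$ in the twist interval is the mean action of an orbit of period $q$. For general area-preserving maps, information about mean actions has come from symplectic topology. Hutchings \cite{h} used embedded contact homology to compare the mean actions of a disk map with its Calabi invariant. His two hypotheses were removed by Pirnapasov \cite{p} and Bramham-Pirnapasov \cite{bp}, and there are versions for other surfaces \cite{weiler,h2}. More recently, Alizadeh, Cristofaro-Gardiner, Pirnapasov and Shelukhin \cite{acps} showed that the closure of the set of mean actions contains an interval, except for periodic maps and pseudo-rotations. Li \cite{li} then showed that this closure is always an interval, with sharp bounds on the gaps for each period.

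Li's bounds locate the mean action of an orbit of period $d$ up to an error of order $1/d$. Here we reduce the error to order $1/d^2$, which is best possible. This requires an exact relation between orbits of different periods, and we obtain one by showing that the convex function of Aubry-Mather theory exists for every area-preserving disk map.

\subsection{Statement of the main results}

Give the closed unit disk $D^2$ the one-form $\lambda=\frac{r^2}{2\pi}d\theta$, so that $\omega=d\lambda$ has total area $1$. By a {\em disk map\/} we mean a $C^1$ diffeomorphism $\phi$ of $D^2$ with $\phi^*\omega=\omega$, together with a lift $\widetilde\phi:\R\to\R$ of its restriction to $\partial D^2=\R/\Z$. Write $\theta_0\in\R$ for the rotation number of $\widetilde\phi$. The {\em action function\/} $f:D^2\to\R$ and the {\em Calabi invariant\/} $\V$ are determined by
\[
df=\phi^*\lambda-\lambda,\qquad f(e^{2\pi ix})=\widetilde\phi(x)-x,\qquad \V=\int_{D^2}f\omega.
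\]
A periodic orbit $\gamma$ has a minimal period $d(\gamma)$, a {\em total action\/} $\A(\gamma)=\sum_{z\in\gamma}f(z)$, and a {\em mean action\/} $\A(\gamma)/d(\gamma)$. Periodic orbits on the boundary have mean action $\theta_0$.

For every smooth disk map,
\begin{equation}
\label{eqn:hutchings}
\inf_\gamma\frac{\A(\gamma)}{d(\gamma)}\le\V.
\end{equation}
This is \cite[Thm.\ 1.2]{h} when $\phi$ is a rotation near the boundary and $\V<\theta_0$, and \cite[Thm.\ 2]{bp} in general.

Say that $\phi$ has {\em invariant collars\/} if every neighborhood of $\partial D^2$ contains the complement of a smooth closed invariant disk $D'\subset\op{int}(D^2)$. This is clear if $\phi$ is a rotation near the boundary. By Herman's last geometric theorem \cite{fk}, it also holds whenever $\phi$ is smooth and $\theta_0$ is Diophantine. We strengthen \eqref{eqn:hutchings} as follows.

\begin{theorem}
\label{thm:main}
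Let $\phi$ be a smooth disk map which is a rotation near the boundary, or more generally has invariant collars. Suppose that $\V<\theta_0$. Then some periodic orbit has mean action less than $\V$; let $n$ be the least period of such an orbit. If no periodic orbit has mean action exactly $\V$, then each of the inequalities
\begin{gather}
\label{eqn:below}
\V-\frac{n}{d(\gamma)^2}<\frac{\A(\gamma)}{d(\gamma)}<\V,\\
\label{eqn:above}
\V<\frac{\A(\gamma)}{d(\gamma)}<\V+\frac{n}{d(\gamma)^2},\\
\label{eqn:hurwitz}
\left|\frac{\A(\gamma)}{d(\gamma)}-\V\right|<\frac{n}{\sqrt5\,d(\gamma)^2}
\end{gather}
is satisfied by periodic orbits $\gamma$ of arbitrarily large period.
\end{theorem}

In particular
\[
\inf_\gamma\Big|\sum_{z\in\gamma}(f(z)-\V)\Big|=0.
\]
That is, one can make the sum of $f-\V$ over a periodic orbit small without dividing by the period.

Theorem~\ref{thm:main} follows from a result which needs no assumption near the boundary.

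\begin{theorem}
\label{thm:general}
Let $\phi$ be any disk map, let $\gamma_0$ be a periodic orbit of period $n$, and let $c$ lie strictly between $\theta_0$ and the mean action of $\gamma_0$.
\begin{description}
\item{(a)} For every sufficiently large integer $Q$ there is a periodic orbit $\gamma$ with
\[
d(\gamma)\le nQ,\qquad |\A(\gamma)-c\,d(\gamma)|\le\frac{1}{Q+1}.
\]
\item{(b)} If no periodic orbit has mean action $c$, then each of \eqref{eqn:below}--\eqref{eqn:hurwitz}, with $c$ in place of $\V$, is satisfied by periodic orbits of arbitrarily large period.
\end{description}
\end{theorem}

\begin{remark}
The closest earlier result is \cite[Thm.\ 1]{li}. In the situation of Theorem~\ref{thm:general} it gives, for each multiple $q$ of $n$, an orbit of period dividing $q$ whose mean action is within $1/q$ of $c$. This is the right order when $q$ is prescribed. It bounds $|\A(\gamma)-c\,d(\gamma)|$ by a constant, but does not make this quantity small.
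\end{remark}

\begin{remark}
\label{rem:sharp}
The exponent $2$ in Theorem~\ref{thm:main} cannot be increased, and for $n=1$ the constant $1/\sqrt5$ cannot be decreased; see \S\ref{sec:example}. We have not been able to decide whether the factor $n$ can always be dropped. It can be dropped for almost every $c$ in Theorem~\ref{thm:general}; see Remark~\ref{rem:ae}.
\end{remark}

Call a real number $c$ {\em well approximated\/} if it is the mean action of a periodic orbit, or if there are a constant $C$ and orbits of arbitrarily large period with $|\A(\gamma)/d(\gamma)-c|\le C/d(\gamma)^2$.

\begin{corollary}
\label{cor:all}
For every disk map, $\theta_0$ is well approximated, and so is every number strictly between the infimum and supremum of the mean actions. If the map is smooth and has invariant collars, then $\V$ is well approximated, whatever the sign of $\V-\theta_0$.
\end{corollary}

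Our method does not treat the infimum and supremum themselves in general. This is the only reason for assuming invariant collars in the statements about $\V$.

The source of all these estimates is the following exact statement. Rotation numbers about an interior fixed point $z_0$ are measured using the lift to the universal cover of $D^2\setminus\{z_0\}$ which extends the given boundary lift.

\begin{theorem}
\label{thm:beta}
Let $\psi$ be a disk map with boundary rotation number $\theta_0$, and let $z_0$ be an interior fixed point with action $a_0$. There is a convex, nondecreasing, $1$-Lipschitz function $\beta:\R\to\R$, with $\beta(\rho)=a_0$ for $\rho\ll0$ and $\beta(\rho)=\rho$ for $\rho\gg0$, such that for each fraction $p/q$ in lowest terms, at least one of the following holds:
\begin{description}
\item{(i)} There is an interior periodic orbit with period $q$, rotation number $p/q$ about $z_0$, and mean action exactly $\beta(p/q)$.
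\item{(ii)} $\beta(p/q)=a_0$.
\item{(iii)} $\beta(p/q)=p/q\ge\theta_0$.
\end{description}
In particular, (i) holds whenever $a_0<\beta(p/q)<\theta_0$.
\end{theorem}

\paragraph{Outline.} In \S\ref{sec:reduction} we deduce the approximation results from Theorem~\ref{thm:beta} and show that they are sharp. In \S\ref{sec:input} we set up a minimax, of the kind used by Viterbo \cite{viterbo}, and state its key property (Proposition~\ref{prop:homogeneous}): it is exactly homogeneous under iteration, so that no homogenization as in \cite{viterbo2} is needed. In \S\ref{sec:beta} we prove Theorem~\ref{thm:beta}, by applying this minimax to a factorization of the map into alternately negative and positive twist maps. Such factorizations are due to Le Calvez \cite{lc1}, and generating functions centered at a fixed point are also used in \cite{li}. Proposition~\ref{prop:homogeneous} is proved in \S\ref{sec:splice}. Floer theory enters only through \eqref{eqn:hutchings}, which is used once, in Lemma~\ref{lem:low}.

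\section{Reduction to the convex function}
\label{sec:reduction}

\subsection{Preliminary facts}

If two disk maps $\phi_1,\phi_2$ have action functions $f_1,f_2$, then $\phi_2\circ\phi_1$ has action function $f_2\circ\phi_1+f_1$. Consequently, passing from $\phi$ to $\phi^k$, for a nonzero integer $k$, multiplies $\theta_0$, $\V$, and the mean action at each periodic point by $k$. Conjugating $\phi$ by a disk map changes none of these.

\begin{lemma}
\label{lem:low}
If $\phi$ is smooth, has invariant collars, and satisfies $\V<\theta_0$, then some periodic orbit has mean action less than $\V$.
\end{lemma}

\begin{proof}
Take invariant disks whose complements shrink to $\partial D^2$. Any weak limit of the normalized area measures on these complements is an invariant probability measure on $\partial D^2$, and the integral of $f$ against such a measure is $\theta_0$. Hence there is a smooth invariant disk $D'$ such that the average of $f$ over $D^2\setminus D'$ exceeds $\V$. The average $\V'$ of $f$ over $D'$ is then less than $\V$.

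Let $\alpha$ be the area of $D'$. By Moser's theorem there is a diffeomorphism $\Psi:D^2\to D'$ with $\Psi^*\lambda=\alpha\lambda+du$ for some function $u$. If $f'$ is an action function of $\phi'=\Psi^{-1}\phi\Psi$, then
\[
f\circ\Psi=\alpha f'+u\circ\phi'-u+\text{constant}.
\]
So \eqref{eqn:hutchings} for $\phi'$ says that the infimum of the mean actions of the orbits of $\phi$ in $D'$ is at most $\V'$.
\end{proof}

\subsection{Proofs of the approximation theorems}

\begin{proof}[Proof of Theorem~\ref{thm:general} (assuming Theorem~\ref{thm:beta}).]
After possibly inverting $\phi$, the mean action $a$ of $\gamma_0$ satisfies $a<c<\theta_0$. In particular $\gamma_0$ lies in the interior. Apply Theorem~\ref{thm:beta} to $\psi=\phi^n$ and a point of $\gamma_0$. This point has action $na$, and $\psi$ has boundary rotation number $n\theta_0$. By the intermediate value theorem there is $\rho_0\in\R$ with $\beta(\rho_0)=nc$.

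If a reduced fraction $p/q$ is close enough to $\rho_0$, then $na<\beta(p/q)<n\theta_0$. So there is a periodic orbit $\gamma$ of $\phi$ with $d(\gamma)\le nq$ and
\begin{equation}
\label{eqn:transfer}
\frac{\A(\gamma)}{d(\gamma)}-c=\frac{\beta(p/q)-\beta(\rho_0)}{n}.
\end{equation}
Since $\beta$ is $1$-Lipschitz, it follows that
\begin{equation}
\label{eqn:errors}
|\A(\gamma)-c\,d(\gamma)|\le|q\rho_0-p|,\qquad
d(\gamma)^2\left|\frac{\A(\gamma)}{d(\gamma)}-c\right|\le nq\,|q\rho_0-p|.
\end{equation}

By Dirichlet's theorem there is a reduced fraction with $1\le q\le Q$ and $|q\rho_0-p|\le1/(Q+1)$. For large $Q$ it is close to $\rho_0$. This proves (a).

Now suppose that no orbit has mean action $c$. Then $\rho_0$ is irrational by \eqref{eqn:transfer}. The convergents of its continued fraction lie alternately below and above $\rho_0$ and satisfy $q|q\rho_0-p|<1$. By Hurwitz's theorem, infinitely many of them satisfy $q|q\rho_0-p|<1/\sqrt5$. (See \cite[Chs.\ X, XI]{hw}.) Since $\beta$ is nondecreasing and \eqref{eqn:transfer} is nonzero, its sign is that of $p/q-\rho_0$. So \eqref{eqn:errors} gives, for each of the three inequalities, a sequence of orbits satisfying it whose mean actions tend to $c$. Their periods tend to infinity, since otherwise a subsequence would converge to a periodic orbit with mean action $c$. This proves (b).
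\end{proof}

Theorem~\ref{thm:main} follows from Lemma~\ref{lem:low} and Theorem~\ref{thm:general}(b) with $c=\V$.

\begin{remark}
\label{rem:ae}
For almost every $\rho_0$, the partial quotients of even index and those of odd index are both unbounded. Then $q|q\rho_0-p|$ takes arbitrarily small values with $p/q$ on either side of $\rho_0$. A Lipschitz function sends null sets to null sets. Hence for almost every $c$, the factor $n$ in Theorem~\ref{thm:general}(b) can be replaced by any positive number.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:all} (assuming Theorem~\ref{thm:beta}).]
We begin with $\theta_0$. By Brouwer's theorem there is a fixed point. If its action $a_0$ equals $\theta_0$ we are done. Otherwise it is interior, and after possibly inverting $\phi$ we have $a_0<\theta_0$. Apply Theorem~\ref{thm:beta}, and let $\rho_0$ be the smallest solution of $\beta(\rho_0)=\theta_0$.

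If $\rho_0$ is irrational, then (i) holds for all but finitely many convergents $p/q<\rho_0$. This gives orbits of period $q$ with mean action within $1/q^2$ of $\theta_0$. If $\rho_0$ is rational, then (i) or (iii) holds at $\rho_0$. In case (iii) the number $\theta_0$ is rational, so there is a periodic orbit on the boundary. Either way, some orbit has mean action $\theta_0$.

Any other number strictly between the infimum and the supremum satisfies the hypothesis of Theorem~\ref{thm:general} for some $\gamma_0$. Finally, if $\V\ne\theta_0$, the last assertion follows from Theorem~\ref{thm:main} applied to $\phi$ or $\phi^{-1}$.
\end{proof}

\subsection{The twist example}
\label{sec:example}

We now justify Remark~\ref{rem:sharp}. From here on we use the coordinates
\[
x=\theta/2\pi,\qquad s=r^2,
\]
in which $\lambda=s\,dx$.

Given $\epsilon\in(0,1)$, choose a smooth, nondecreasing, nonconstant function $\tau:[0,1]\to\R$ whose derivative has compact support in $(1-\epsilon,1)$. The map $\phi(x,s)=(x+\tau(s),s)$ is a rotation near the boundary, and its action function is
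\[
f(s)=\tau(1)-\int_s^1\sigma\tau'(\sigma)\,d\sigma.
\]
Thus $f(0)<\V<f(1)=\theta_0$, and Theorem~\ref{thm:main} applies with $n=1$. Choose $s_0$ with $f(s_0)=\V$. Adding a constant to $\tau$ adds the same constant to $f$ and $\V$, so we can arrange that $\tau(s_0)$ is the golden ratio $g$.

An orbit of period $d$ other than the origin lies on a circle where $\tau(s)=p/d$ for some integer $p$. Its mean action $f(s)$ satisfies
\[
|f(s)-\V|\ge(1-\epsilon)\,|p/d-g|.
\]
In particular no orbit has mean action $\V$. Moreover
\[
|p/d-g|\,\big|p/d-g+\sqrt5\big|=\frac{|p^2-pd-d^2|}{d^2}\ge\frac1{d^2}.
\]
So if $\kappa<(1-\epsilon)/\sqrt5$, then the orbits with $|\A(\gamma)/d(\gamma)-\V|<\kappa/d(\gamma)^2$ have bounded period.

\section{Input from topology}
\label{sec:input}

\subsection{Minimax values on boxes}

All homology has coefficients in $\Z/2$. Unless otherwise stated, chains are polyhedral, i.e.\ finite sums of compact convex polytopes modulo subdivision. A {\em box\/} is a product of compact intervals of positive length.

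Let $A\subset\R^\mu$ and $B\subset\R^\nu$ be boxes. A $\nu$-chain in $A\times B$ {\em spans\/} $B$ if its boundary lies in $A\times\partial B$ and it represents the generator of $H_\nu(A\times B,A\times\partial B)$. The second condition means that its projection covers a generic point of $B$ an odd number of times. For a continuous function $W$ on $A\times B$, define
\[
m(W;A,B)=\inf\Big\{\max_ZW\;\Big|\;Z\text{ spans }B\Big\}.
\]
By simplicial approximation, allowing singular chains gives the same number.

\begin{lemma}
\label{lem:minimax}
\begin{description}
\item{(a)} If $W\le W'+C$ for a constant $C$, then $m(W;A,B)\le m(W';A,B)+C$.
\item{(b)} If $W$ and $W'$ are functions of separate variables, then
\[
m(W+W';A\times A',B\times B')\le m(W;A,B)+m(W';A',B').
\]
\item{(c)} Let $W$ be continuous on $A\times\R^\nu$, and let $Z$ be a singular relative cycle generating $H_\nu(A\times\R^\nu,A\times(\R^\nu\setminus B))$. Then $m(W;A,B)\le\max_ZW$.
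\item{(d)} With the roles of the factors exchanged, $m(-W;B,A)=-m(W;A,B)$.
\end{description}
\end{lemma}

\begin{proof}
Part (a) is immediate, and (b) holds because a product of spanning chains is spanning. For (c), approximate $Z$ by a polyhedral chain in general position with respect to $A\times\partial B$, and intersect it with $A\times B$.

For (d), we may assume by (a) that $W$ is smooth. Write $X=A\times B$, $E=A\times\partial B$ and $F=\partial A\times B$. Let $t$ be a regular value of $W$ on every face of $X$, and put $X_-=\{W\le t\}$ and $X_+=\{W\ge t\}$. There is an exact sequence
\[
H_\nu(X_-,X_-\cap E)\longrightarrow H_\nu(X,E)\longrightarrow H_\nu(X,X_-\cup E).
\]
Excision and Lefschetz duality identify the second map with the restriction
\[
H^\mu(X,F)\longrightarrow H^\mu(X_+,X_+\cap F).
\]
Hence $X_-$ contains a singular chain spanning $B$ if and only if $X_+$ contains no singular chain spanning $A$. Since such values $t$ are dense, (d) follows.
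\end{proof}

Now let $W$ be a continuous function of $(x_0,\ldots,x_{2\nu-1})\in\R^{2\nu}$. Take the coordinates of even index as the first factor, and those of odd index as the second. Define
\[
m_{R,R'}(W)=m(W;[-R,R]^\nu,[-R',R']^\nu).
\]
Enlarging $A$ cannot increase $m(W;A,B)$. By Lemma~\ref{lem:minimax}(c), replacing $B$ by a box containing it in its interior cannot decrease $m(W;A,B)$. So we can define the monotone limits
\[
m_R(W)=\lim_{R'\to\infty}m_{R,R'}(W),\qquad b(W)=\lim_{R\to\infty}m_R(W).
\]
The same monotonicity shows that $b(W)$ is unchanged when $W$ is composed with a translation of $\R^{2\nu}$.

\begin{lemma}
\label{lem:ps}
If $W$ is $C^1$ and $b=b(W)$ is finite, then there is a sequence of points along which $W\to b$ and $\nabla W\to0$.
\end{lemma}

\begin{proof}
Otherwise $|\nabla W|$ is bounded away from zero where $W$ is close to $b$. The standard deformation lemma \cite[Lem.\ 2.3]{willem} then gives $\delta>0$ and a homotopy $\eta_t$ from the identity, moving each point by at most $1$, such that
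\[
\eta_1(\{W\le b+\delta\})\subset\{W\le b-\delta\}.
\]
Choose $R$ with $m_R(W)<b+\delta$. For each $R'>2$ there is a spanning chain in $[-R,R]^\nu\times[-R',R']^\nu$ on which $W<b+\delta$. Applying Lemma~\ref{lem:minimax}(c) to its image under $\eta_1$ gives $m_{R+1,R'-2}(W)\le b-\delta$. Thus $m_{R+1}(W)\le b-\delta$, which contradicts $m_{R+1}(W)\ge b$.
\end{proof}

\subsection{Alternating sequences}

Call a sequence of continuous functions $h_j:\R^2\to\R$, indexed by $j\in\Z$, {\em alternating\/} if
\begin{equation}
\label{eqn:crossing}
h_j(x,y')+h_j(y,x')\le h_j(x,x')+h_j(y,y')
\end{equation}
whenever $(-1)^j(x-y)(x'-y')\ge0$. For $C^1$ functions, this holds if $(-1)^j\partial_1h_j(x,x')$ is nondecreasing in $x'$, as one sees by integrating in the first variable.

\begin{proposition}
\label{prop:homogeneous}
Let $\{h_j\}$ be an alternating sequence with $h_{j+N}=h_j$, where $N$ is even and positive. For $k\ge1$, define a function on $\R^{kN}$ by
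\[
W_k(x)=\sum_{j\in\Z/kN}h_j(x_j,x_{j+1}).
\]
Then for all $R,R'>0$,
\[
m_{R,R'}(W_k)=k\,m_{R,R'}(W_1).
\]
\end{proposition}

The proof is given in \S\ref{sec:splice}. The proposition takes the place of the classical fact that, for a twist map, an iterate of a minimizing periodic orbit is again minimizing \cite{ald,bangert}.

\section{Construction of the convex function}
\label{sec:beta}

\subsection{From a disk map to an alternating sequence}

Let $\psi$ be as in Theorem~\ref{thm:beta}. After a conjugation we may assume that $z_0=0$. The group of area-preserving $C^1$ diffeomorphisms of $D^2$ is path connected, see \cite[\S1.1]{lc2}. A path from the identity to $\psi$ can be made to fix the origin by composing it with flows of cut-off linear Hamiltonians. Subdividing this path, as in \cite[\S2.2]{li}, we can write
\[
\psi=g_{M-1}\circ\cdots\circ g_0,
\]
where each $g_i$ is area-preserving, fixes the origin, and is as $C^1$-close to the identity as we like. Choose boundary lifts $\widetilde g_i$ with composition $\widetilde\psi$. These determine action functions $f_{g_i}$, and lifts to the universal cover $S=\R\times(0,1]$ of the punctured disk, which we still call $g_i$.

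Let $\Sigma(x,s)=(x+\log s,s)$, and define maps and functions on $S$ by
\begin{align*}
F_{2i}&=\Sigma^{-1}, & f_{2i}&=1-s,\\
F_{2i+1}&=g_i\circ\Sigma, & f_{2i+1}&=f_{g_i}\circ\Sigma+s-1.
\end{align*}
Extend these to all $j\in\Z$ with period $2M$. Then $df_j=F_j^*\lambda-\lambda$, and
\[
F_{2i+1}\circ F_{2i}=g_i,\qquad f_{2i+1}\circ F_{2i}+f_{2i}=f_{g_i}.
\]
Each $f_j$ is bounded and tends to a constant as $s\to0$, uniformly in $x$. The sum of these constants over one period is $a_0$.

We next express $f_j$ as a function $h_j(x,x')$, where $(x',s')=F_j(x,s)$, and extend it to all of $\R^2$. For even $j$ we have $s=s'=e^{x-x'}$, and we set
\[
h_j(x,x')=1-e^{x-x'}.
\]

For odd $j=2i+1$, consider the conformal coordinate $\log z=\frac12\log s+2\pi\sqrt{-1}\,x$. In this coordinate $g_i$ moves points by a bounded amount. Its derivative is $v\mapsto g_i(z)^{-1}Dg_i(z)(zv)$, which is uniformly close to the identity. The curves $s\mapsto\Sigma(x,s)$ are straight lines in a fixed direction along which $x$ increases. Hence if $g_i$ is close enough to the identity, then $\partial x'/\partial s>0$, and $x'\to-\infty$ as $s\to0$. So $(x,s)\mapsto(x,x')$ is a $C^1$ diffeomorphism from $S$ to $\{x'\le\widetilde g_i(x)\}$. Define
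\[
h_j(x,x')=\begin{cases}f_j(x,s),& x'\le\widetilde g_i(x),\\ x'-x,& x'\ge\widetilde g_i(x).\end{cases}
\]
In the first region $dh_j=s'dx'-s\,dx$. Along $x'=\widetilde g_i(x)$ we have $s=s'=1$ and $f_j=x'-x$, so $h_j$ is $C^1$.

For all $j$ we have $h_j(x+1,x'+1)=h_j(x,x')$. The function $-\partial_1h_j$ is decreasing in $x'$ for even $j$ and nondecreasing in $x'$ for odd $j$. So $\{h_j\}$ is alternating. For odd $j$, there is also a constant $C$ with
\begin{equation}
\label{eqn:odd}
0<\partial_2h_j\le1,\qquad x'-x\le h_j(x,x')\le C+\max(0,x'-x).
\end{equation}
The lower bound on $h_j$ holds because $\partial_2h_j\le1$ and equality holds for large $x'$.

\subsection{Proof of the exact realization theorem}

\begin{proof}[Proof of Theorem~\ref{thm:beta} (assuming Proposition~\ref{prop:homogeneous}).]
For integers $p$ and $q\ge1$, put $N=2Mq$ and define
\[
W_{p,q}(x_0,\ldots,x_{N-1})=\sum_{j=0}^{N-1}h_j(x_j,x_{j+1}),\qquad x_N=x_0+p.
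\]
Let $b(p,q)=b(W_{p,q})$. There are four steps.

{\em Step 1.\/} We show that
\begin{equation}
\label{eqn:finite}
p\le b(p,q)\le m_R(W_{p,q})<\infty.
\end{equation}

Setting all even coordinates to zero gives a spanning chain. On it, by \eqref{eqn:odd}, an odd coordinate $\xi$ contributes at most $1+C+|p|-e^{-\xi}+\max(0,-\xi)$. This is bounded above independently of $\xi$, so $m_R(W_{p,q})<\infty$.

When $R'\ge R$, the diagonal $\{x_{2i+1}=x_{2i}\text{ for all }i\}$ spans the box of even coordinates. On it the even terms vanish, and $W_{p,q}\ge p$ by \eqref{eqn:odd}. Lemma~\ref{lem:minimax}(d) now gives $m_{R,R'}(W_{p,q})\ge p$.

{\em Step 2.\/} We show that
\begin{gather}
\label{eqn:lipschitz}
0\le b(p+1,q)-b(p,q)\le1,\\
\label{eqn:homogeneous}
b(kp,kq)=k\,b(p,q),\\
\label{eqn:subadditive}
b(p+p',q+q')\le b(p,q)+b(p',q').
\end{gather}

Only the last term of $W_{p,q}$ depends on $p$, and its index is odd. So \eqref{eqn:lipschitz} follows from \eqref{eqn:odd} and Lemma~\ref{lem:minimax}(a).

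Next, replace $h_j(x,x')$ by $h_j(x,x'+p)$ whenever $j\equiv-1\pmod N$. The result is an alternating sequence of period $N$. Its function $W_1$ is $W_{p,q}$, and its function $W_k$ is the composition of $W_{kp,kq}$ with the translation $x_j\mapsto x_j+p\lfloor j/N\rfloor$. So \eqref{eqn:homogeneous} follows from Proposition~\ref{prop:homogeneous}.

Define $W'_k$ in the same way from $(p',q')$. In $W_k(x)+W'_k(y)$, exchange the occurrences of $x_0$ and $y_0$ in the last terms of the two sums. This produces a translate of $W_{k(p+p'),k(q+q')}$. When the even coordinates lie in $[-R,R]$, the exchange alters the value by at most $4R$, by \eqref{eqn:odd}. So Lemma~\ref{lem:minimax}(a),(b), Proposition~\ref{prop:homogeneous} and \eqref{eqn:homogeneous} give
\[
k\,b(p+p',q+q')\le k\,m_R(W_{p,q})+k\,m_R(W_{p',q'})+4R.
\]
Dividing by $k$, letting $k\to\infty$, and then letting $R\to\infty$ proves \eqref{eqn:subadditive}.

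By \eqref{eqn:homogeneous}, the formula
\[
\beta(p/q)=b(p,q)/q
\]
defines a function on $\Q$. Put any two rational numbers over a common denominator. Then \eqref{eqn:lipschitz} shows that $\beta$ is nondecreasing and $1$-Lipschitz, and \eqref{eqn:subadditive} shows that it is midpoint convex. Its continuous extension to $\R$ is therefore convex, nondecreasing and $1$-Lipschitz.

{\em Step 3.\/} We show that one of (i)--(iii) holds for each reduced fraction $p/q$.

By Lemma~\ref{lem:ps} there is a sequence of points along which $W_{p,q}\to b(p,q)$ and $\nabla W_{p,q}\to0$. Write
\[
s_j=-\partial_1h_j(x_j,x_{j+1}),\qquad s'_j=\partial_2h_j(x_j,x_{j+1}).
\]
The gradient condition says that $s'_j-s_{j+1}\to0$ for $j\in\Z/N$. For odd $j$, both $s_j$ and $s'_j$ lie in $(0,1]$. So after passing to a subsequence, all $s_j$ and $s'_j$ have limits in $[0,1]$. The ratios $s'_j/s_j$ are bounded above and away from zero. Hence the limits are either all zero or all positive.

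If they are all zero, then eventually the $j^{th}$ term of $W_{p,q}$ is $f_j(x_j,s_j)$ for every $j$. Thus $W_{p,q}\to qa_0$, and (ii) holds.

If they are all positive, then the increments $x_{j+1}-x_j$ are bounded for even $j$ and bounded below for odd $j$. Since their sum is $p$, they are all bounded. After translating all coordinates by a common integer and passing to a subsequence, our points converge to a critical point with value $b(p,q)$. At this point $s'_j=s_{j+1}\in(0,1]$ for all $j$. Also $s_j=1$ if and only if $s'_j=1$. This leaves two cases.

Suppose that all $s_j<1$. Then $F_j(x_j,s_j)=(x_{j+1},s_{j+1})$ for all $j$. So the lift of $\psi^q$ sends $(x_0,s_0)$ to $(x_0+p,s_0)$. As $p$ and $q$ are coprime, this point projects to a point of minimal period $q$. Its orbit has total action $\sum_jf_j(x_j,s_j)=b(p,q)$, so (i) holds.

Suppose instead that all $s_j=1$. Then $x_{2i+1}=x_{2i}$ and $x_{2i+2}\ge\widetilde g_i(x_{2i+1})$, where the index of $g_i$ is taken modulo $M$. Moreover $h_j(x_j,x_{j+1})=x_{j+1}-x_j$ for all $j$, so $b(p,q)=p$. Since the maps $\widetilde g_i$ are increasing, $x_0+p\ge\widetilde\psi^q(x_0)$. Hence $p\ge q\theta_0$, and (iii) holds.

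{\em Step 4.\/} It remains to find $\beta(\rho)$ for large $|\rho|$. The lift of $\psi$ changes $x$ by a bounded amount, so (i) is impossible when $|p/q|$ is large. For $p/q\ll0$, case (iii) is impossible too, so $\beta(p/q)=a_0$. For $p/q\gg0$, case (ii) is excluded by \eqref{eqn:finite}, so $\beta(p/q)=p/q$. Continuity completes the proof.
\end{proof}

\section{Homogeneity of the minimax}
\label{sec:splice}

It remains to prove Proposition~\ref{prop:homogeneous}. The idea is that a path running from one side of the box to the other must cross every loop, so that a loop can be spliced into it. Inequality \eqref{eqn:crossing}, which underlies Aubry's crossing lemma \cite{ald}, says at which steps this can be done without increasing the action. We splice at all such steps at once and add the results modulo $2$. This construction was suggested by the Goldman bracket \cite{goldman}. For functionals on curves in a surface, splicing is used in a related way to prove homogeneity in \cite[Prop.\ 7.8]{mgt}.

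\begin{proof}[Proof of Proposition~\ref{prop:homogeneous}.]
Let $I_j=[-R,R]$ for even $j$, and $I_j=[-R',R']$ for odd $j$. Consider the box of loops
\[
L_k=\prod_{j\in\Z/kN}I_j
\]
and the box of paths
\[
P_k=\{(x_0,\ldots,x_{kN})\mid x_j\in I_j,\ x_0=-R,\ x_{kN}=R\}.
\]
On $P_k$ define $U_k(x)=\sum_{j=0}^{kN-1}h_j(x_j,x_{j+1})$. In these boxes and their products, ``spanning'' refers to the box of odd coordinates. Let $w_k=m_{R,R'}(W_k)$ be the minimax of $W_k$ on $L_k$, and let $u_k$ be the minimax of $U_k$ on $P_k$. The first three steps below prove that
\begin{equation}
\label{eqn:step}
u_{k+1}\le u_k+w_1.
\end{equation}

{\em Step 1.\/} We define the splicing maps. Put $X=P_k\times L_1$, and regard $y\in L_1$ as an $N$-periodic sequence. For $0\le j<kN$, define $S_j:X\to P_{k+1}$ by
\[
S_j(x,y)=(x_0,\ldots,x_j,\;y_{j+1},\ldots,y_{j+N},\;x_{j+1},\ldots,x_{kN}).
\]
This is a permutation of coordinates, and it preserves their parity because $N$ is even. By periodicity,
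\begin{equation}
\label{eqn:difference}
\begin{split}
U_{k+1}(S_j(x,y))-U_k(x)-W_1(y)={}&h_j(x_j,y_{j+1})+h_j(y_j,x_{j+1})\\
&-h_j(x_j,x_{j+1})-h_j(y_j,y_{j+1}).
\end{split}
\end{equation}
For $0<i<kN$, the sequences $S_{i-1}(x,y)$ and $S_i(x,y)$ differ only by exchanging the entries $x_i$ and $y_i$ in positions $i$ and $i+N$. Thus
\begin{equation}
\label{eqn:wall}
S_{i-1}=S_i\quad\text{on the hyperplane }\{x_i=y_i\}.
\end{equation}

{\em Step 2.\/} We assemble the maps $S_j$ into a chain map. Consider sign vectors $e=(e_0,\ldots,e_{kN})\in\{\pm1\}^{kN+1}$ with $e_0=-1$ and $e_{kN}=1$. For each such $e$, let
\begin{align*}
X_e&=\{(x,y)\in X\mid e_j(x_j-y_j)\ge0\text{ for all }j\},\\
J(e)&=\{j\mid0\le j<kN,\ (-1)^je_je_{j+1}=1\}.
\end{align*}
The polytopes $X_e$ cover $X$, because $x_0\le y_0$ and $x_{kN}\ge y_{kN}$ everywhere. By \eqref{eqn:crossing} and \eqref{eqn:difference},
\begin{equation}
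\label{eqn:decrease}
U_{k+1}(S_j(x,y))\le U_k(x)+W_1(y)\qquad\text{for }(x,y)\in X_e,\ j\in J(e).
\end{equation}
For a convex polytope $\sigma\subset X_e$, define
\[
T\sigma=\sum_{j\in J(e)}S_j(\sigma).
\]

This does not depend on the choice of $e$. Indeed, suppose that $\sigma$ also lies in $X_{e'}$. If $e_i\ne e'_i$, then $0<i<kN$ and $x_i=y_i$ on $\sigma$. Reversing $e_i$ changes the membership in $J(e)$ of exactly the indices $i-1$ and $i$. So it changes $T\sigma$ by $S_{i-1}(\sigma)+S_i(\sigma)$, which is zero modulo $2$ by \eqref{eqn:wall}. Reversing these signs one at a time leads from $e$ to $e'$.

Every chain in $X$ can be subdivided into polytopes each lying in some $X_e$. The faces and subdivisions of such a polytope lie in the same $X_e$. Hence $T$ extends to a chain map from the chains of $X$ to those of $P_{k+1}$. It preserves the subcomplexes of chains supported where some odd coordinate is $\pm R'$.

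{\em Step 3.\/} We show that $T$ sends spanning chains to spanning chains. All spanning chains in $X$ have the same relative homology class, so it is enough to check one. Let $Z_0$ be the chain on which the odd coordinates are arbitrary, $y_j=0$ for even $j$, and $x_j=-R$ for even $j<kN$. On $Z_0$, the sign $e_j$ of $x_j-y_j$ is constant for each even $j$.

Let $\zeta=(\zeta_1,\zeta_3,\ldots)$ be an interior point of the box of odd coordinates of $P_{k+1}$, with distinct entries. For each $j$, exactly one point $(x,y)\in Z_0$ has the property that $S_j(x,y)$ projects to $\zeta$. This point lies in a unique $X_e$, and it contributes to $TZ_0$ if and only if $j\in J(e)$. We must show that the number of contributing $j$ is odd.

For odd $i$ with $0<i<kN$, let $\eta_i$ be the sign of $\zeta_i-\zeta_{i+N}$.
\begin{itemize}
\item For $j=i-1$ we have $y_i=\zeta_i$ and $x_i=\zeta_{i+N}$, so $e_i=-\eta_i$. Since $j$ is even, it contributes if and only if $e_{i-1}\ne\eta_i$.
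\item For $j=i$ we have $x_i=\zeta_i$ and $y_i=\zeta_{i+N}$, so $e_i=\eta_i$. Since $j$ is odd, it contributes if and only if $\eta_i\ne e_{i+1}$.
\end{itemize}
So the number of contributions is the number of sign changes in the sequence
\[
e_0,\ \eta_1,\ e_2,\ \eta_3,\ \ldots,\ \eta_{kN-1},\ e_{kN}.
\]
This is odd, because $e_0=-1$ and $e_{kN}=1$.

Now if $Z\subset P_k$ and $Z'\subset L_1$ are spanning chains, then so is $T(Z\times Z')$. By \eqref{eqn:decrease}, the maximum of $U_{k+1}$ on it is at most $\max_ZU_k+\max_{Z'}W_1$. This proves \eqref{eqn:step}.

{\em Step 4.\/} We conclude by duality. Forgetting $x_{kN}$ maps $P_k$ into $L_k$ and preserves spanning chains. It changes only the last term of the sum, and by an amount bounded independently of $k$. Together with \eqref{eqn:step}, this gives a constant $C$ such that for all $k$,
\begin{equation}
\label{eqn:upper}
w_k\le kw_1+C.
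\end{equation}

The sequence $h^*_j=-h_{j+1}$ is also alternating, as one sees by exchanging $x'$ and $y'$ in \eqref{eqn:crossing}. If we use it with $R$ and $R'$ exchanged, then its minimax values on loops are $-w_k$, by Lemma~\ref{lem:minimax}(d). Applying \eqref{eqn:upper} to this sequence gives $w_k\ge kw_1-C^*$ for another constant $C^*$. Therefore
\[
w_1=\lim_{l\to\infty}\frac{w_l}{l}.
\]
Finally, apply this identity to $\{h_j\}$ regarded as a sequence of period $kN$. We obtain
\[
w_k=\lim_{l\to\infty}\frac{w_{kl}}{l}=kw_1.\qedhere
\]
\end{proof}

\end{document}
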